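\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmin}{p_{\text{opt-min}}}
\newcommand{\pavg}{p_{\text{opt-avg}}}
\newcommand{\minp}{\text{min-prob}}
\newcommand{\avgp}{\text{avg-prob}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Approximation Schemes for Clustering Uncertain Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an uncertain graph, each edge is present independently with a given
probability. Ceccarello et al.\ introduced the problems of choosing $k$ centers
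that maximize the minimum, or the average, probability that a node is connected
to its center. The best known guarantees are essentially $\mathrm{OPT}^2$ for the
minimum and $(1-1/e)\mathrm{OPT}$ for the average. We improve both to
$\mathrm{OPT}-\eps$, on all graphs and with exactly $k$ centers, in time
$(2k)^{O_\eps(k)}$ times a near-linear function of the size of the graph. We also
show that exponential dependence on $k$ is necessary under standard hypotheses.
Both earlier guarantees are optimal for polynomial time, the first one at every
value of $\mathrm{OPT}\in(0,1)$. Our main tool is a structural theorem: the
connection probabilities of any uncertain graph have bounded additive scatter
dimension.
\end{abstract}

\section{Introduction}

When the links of a network are unreliable, or are known only through noisy
measurements, it is natural to call two nodes similar if they are likely to be
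connected. An \emph{uncertain graph} $\mathcal G=(V,E,p)$, with $n$ nodes and $m$
edges, generates a random \emph{possible world} by keeping each edge $e$
independently with probability $p(e)$. Ceccarello, Fantozzi, Pietracaprina, Pucci
and Vandin \cite{CFPPV} proposed to split $V$ into $k$ clusters with centers, and
to maximize the Minimum (MCP) or the Average (ACP) Connection Probability between
a node and its center. We write $\pmin$ and $\pavg$ for the two optima, and we
study how closely they can be approached.

\subsection{Related work}

The algorithms of \cite{CFPPV} attain $\pmin^2/(1+\gamma)$ for MCP, for any
$\gamma>0$, and $\Omega((\pavg/\log n)^3)$ for ACP. They rest on the inequality
$\Pr(u\sim z)\ge\Pr(u\sim v)\Pr(v\sim z)$, where $\sim$ denotes connection. That
paper leaves open both better guarantees and inapproximability.

Han \cite{Han} and Han et al.\ \cite{HanEtAl} obtained $(1-1/e-\eps)\pavg$ and
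$(1-\eps)\pmin^2$. It is also shown in \cite{Han} that ACP is NP-hard, that MCP
has no polynomial-time constant-factor approximation unless P${}={}$NP, and that
$(1-\eps)\pmin$ can be reached with $O(k\log(n/\eps))$ centers. To our knowledge,
the only known way to get arbitrarily close to either optimum with $k$ centers is
to try all $\binom nk$ choices.

Abbasi et al.\ \cite{Abbasi}, building on B\u{a}doiu, Har-Peled and Indyk
\cite{BHI}, gave parameterized approximation schemes for clustering in metrics of
bounded \emph{$\eps$-scatter dimension}. These include doubling metrics and, by
Bourneuf and Pilipczuk \cite{BP}, shortest-path metrics of minor-free graphs.
They do not include shortest-path metrics of general graphs. Our MCP algorithm is
the branching procedure of \cite{BHI,Abbasi}. What is new is the proof that it
has bounded depth on every uncertain graph.

On the probabilistic side, we use the correlation inequality of van den Berg,
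H\"aggstr\"om and Kahn \cite{BHK}, and edge-by-edge explorations as in Gladkov
and Zimin \cite{GZ,Gladkov}. The closest statement to our structural theorem is
\begin{equation}\label{eq:KN}
\Pr(t\sim b)\ge\Pr(t\sim A)\min_{a\in A}\Pr(a\sim b),
\end{equation}
conjectured by Kozma and Nitzan \cite{KN} and proved in 2026 (see \cite{BR,Gouere}
for expositions and attribution). It does not suffice here, because the factor
$\Pr(t\sim A)$ can stay far from $1$ however large $A$ is, as happens for the
leaves of a star. Our proofs do not use \eqref{eq:KN}.

\subsection{Our Contribution}

For every $\eps>0$ we compute, with high probability, $k$-clusterings with the
following guarantees (Theorem~\ref{thm:main}):
\begin{itemize}
\item for MCP, value at least $\pmin-\eps$, in time $(2k)^{O_\eps(k)}(n+m)\log n$;
\item for ACP, value at least $\pavg-\eps$, in time
$(2k/\eps)^{O(k/\eps^2)}(n+m)\log^2n$.
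\end{itemize}
These give $(1-\eps)$-approximations in near-linear time, with a constant that
depends on $k$, $\eps$ and the optimum (Corollary~\ref{cor:mult}).

Neither the dependence on $k$ nor that on the optimum can be removed
(Theorems~\ref{thm:hardmcp} and~\ref{thm:hardacp}). In particular, for every fixed
$p\in(0,1)$ it is NP-hard to exceed $p^2+\eps$ on instances whose optimum is about
$p$. Under the Exponential Time Hypothesis (ETH), this also cannot be done in time
$2^{o(k)}n^{O(1)}$. So, for fixed small $\eps$, the exponent in our MCP running
time is optimal up to a factor $O(\log k)$.

The main work is in Theorem~\ref{thm:ladder}. Roughly, it says that in every long
enough sequence of nodes, some node $t$ satisfies \eqref{eq:KN} up to an error
$\eps$ \emph{without} the factor $\Pr(t\sim A)$, where $A$ is the set of its
predecessors. The length needed depends only on $\eps$. Our bound on it is a
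fourfold exponential, so the MCP result settles a question of complexity and makes
no claim to practicality.

Section~\ref{sec:prelim} contains two probabilistic lemmas and the lower bounds.
Section~\ref{sec:algs} proves the structural theorem and presents the algorithms
in terms of an oracle, which is implemented in Section~\ref{sec:oracle}.
Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

For $1\le k<n$, a \emph{$k$-clustering} $\mathcal C$ is a partition
$C_1,\dots,C_k$ of $V$ with centers $c_i\in C_i$. MCP and ACP ask to maximize,
respectively,
\[
\minp(\mathcal C)=\min_i\min_{v\in C_i}\Pr(c_i\sim v),\qquad
\avgp(\mathcal C)=\frac1n\sum_i\sum_{v\in C_i}\Pr(c_i\sim v).
\]
For node sets, $S\sim T$ means that some node of $S$ is connected to some node of
$T$. The component of $v$ in the possible world is $C(v)$, and $x_+=\max\{x,0\}$.
In proofs we allow parallel edges and probabilities in $[0,1]$. Thus conditioning
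on the states of some edges gives another uncertain graph.

Fix an order of $E$. The \emph{exploration from $v$} repeatedly reveals the first
unrevealed edge that has an endpoint joined to $v$ by revealed present edges. It
ends when there is no such edge. We write $\F_j$ for the information available
after $j$ steps. The full transcript and the subgraph $C(v)$ determine each other.

Harris' inequality \cite{Harris} says that nondecreasing functions of the set of
present edges have nonnegative covariance. We need two further known facts. Let
$E_S$ be the set of present edges in components that meet $S$.

\begin{fact}[{\cite[Theorem 1.5]{BHK}}]\label{fact:BHK}
Let $S,T$ be nonempty node sets with $\Pr(S\nsim T)>0$. Conditionally on
$S\nsim T$, any two functions of $(E_S,E_T)$ that are nondecreasing in $E_S$ and
nonincreasing in $E_T$ have nonnegative covariance.
\end{fact}

\noindent(The version for sets follows from the one for single nodes by
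identifying the nodes of each set.)

\begin{fact}[\cite{Lovasz}]\label{fact:Lovasz}
If $f$ is a monotone submodular set function with $f(\emptyset)=0$, then
$h\mapsto\int_0^\infty f(\{a:h(a)>x\})\,dx$ is convex and nondecreasing on
nonnegative functions $h$.
\end{fact}

\subsection{Two inequalities for connection probabilities}

The first lemma says that if $t$ has a fair chance of avoiding $b$, then it has a
fair chance of avoiding, all at once, the nodes that tend to stay with $b$. The
proof accumulates relative entropy along an exploration, a device used in
percolation in \cite{DM}, and combines it with Fact~\ref{fact:Lovasz}.

\begin{lemma}\label{lem:avoid}
Let $\Pr(t\nsim b)>0$, $s\in(0,1)$ and
$Y=\{a\in V:\Pr(a\sim b\mid t\nsim b)>s\}$. Then
\[
\Pr(t\nsim Y)\ge\Pr(t\nsim b)^{216/s^3}.
\]
\end{lemma}

\begin{proof}
Contract the edges of probability $1$, delete those of probability $0$, and
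replace each other edge by an equivalent bundle of parallel edges. We may thus
assume that all probabilities lie in $(0,1/2]$. For a nonempty set $T\not\ni b$
and for $X\subseteq V\setminus T$, put
\[
f(X)=-\ln\Pr(T\nsim X),\qquad \rho(a)=\Pr(a\sim b\mid T\nsim b),\qquad
Y_s=\{a:\rho(a)>s\}.
\]
The function $f$ is finite and monotone, and $f(\emptyset)=0$. It is also
submodular, as shown in \cite{BK}. Indeed, given $T\nsim X\cap X'$, the events
$T\nsim X$ and $T\nsim X'$ are nonnegatively correlated by Fact~\ref{fact:BHK}, or
by Harris' inequality if $X\cap X'=\emptyset$. We prove that
\begin{equation}\label{eq:potential}
\int_0^1s^2f(Y_s)\,ds\le72f(\{b\}).
\end{equation}
For each fixed $s$ the left side is at least $s^3f(Y_s)/3$, so the case $T=\{t\}$
gives the lemma.

We use induction on the number of edges, for all $T$ at once. If no edge leaves
$T$, then $f=0$. Otherwise pick $e=\{x,y\}$ with $x\in T$ and $y\notin T$. Let
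superscripts $0$ and $1$ refer to the graph without $e$, with source set $T$ and
$T\cup\{y\}$ respectively. These describe the conditional laws when $e$ is absent
(state $0$) or present (state $1$). Put
\[
p_1=p(e),\quad p_0=1-p_1,\quad
\pi_i(X)=\Pr(e\text{ has state }i\mid T\nsim X),\quad q_i=\pi_i(\{b\}).
\]
With $r=\rho^0(y)$ and $c=1-p_1r$, we have $q_0=p_0/c$ and $q_1=p_1(1-r)/c$. Terms
with coefficient zero are omitted below. In particular, state $1$ is omitted if
$y=b$. Bayes' rule gives
\begin{equation}\label{eq:bayes}
f(X)=f^i(X)+\ln\frac{\pi_i(X)}{p_i}\qquad\text{whenever }\pi_i(X)>0.
\end{equation}
Hence $f(\{b\})=\sum_iq_if^i(\{b\})+D$, where $D=\sum_iq_i\ln(q_i/p_i)$. As a
function of $q_1$, the quantity $D$ vanishes with its derivative at $p_1$ and has
second derivative at least $1/p_1$ on $(0,p_1]$. Therefore
\begin{equation}\label{eq:KL}
D\ge\frac{(p_1-q_1)^2}{2p_1}=\frac{p_1r^2p_0^2}{2c^2}\ge\frac{p_1r^2}{8c}.
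\end{equation}

Since $\rho=\sum_iq_i\rho^i$, we have $\rho(a)^3\le\sum_iq_i\,\rho^i(a)^3$ for all
$a$. Apply Fact~\ref{fact:Lovasz} to $h(a)=\rho(a)^3/3$, then \eqref{eq:bayes} and
the inductive hypothesis:
\[
\int_0^1s^2f(Y_s)\,ds\le\sum_iq_i\int_0^1s^2f(Y^i_s)\,ds
\le72\sum_iq_if^i(\{b\})+R,
\]
where $R=\sum_iq_i\int_0^1s^2\ln(\pi_i(Y^i_s)/p_i)\,ds$. It remains to show that
$R\le72D$.

For every $a$,
\[
\rho^1(a)={\Pr}^0(a\sim b\mid T\nsim b,\ y\nsim b)
\ge{\Pr}^0(a\sim b,\ y\nsim b\mid T\nsim b)\ge\rho^0(a)-r,
\]
so $Y^1_s\supseteq Y^0_{s+r}$. Moreover $\pi_1(X')\le\pi_1(X)$ for $X\subseteq X'$.
This is because, given $T\nsim X$, the presence of $e$ is increasing in $E_T$ and
the event $T\nsim X'$ is decreasing in $E_T$. Thus
$\pi_1(Y^1_s)\le\pi_1(Y^0_{s+r})$. For $s\ge1$ we have $Y^0_s=\emptyset$, and
$\pi_1(\emptyset)=p_1$. A shift of the variable therefore gives
\[
R\le\int_0^1\sum_ia_i\ln\frac{\pi_i(Y^0_s)}{p_i}\,ds,\qquad
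a_0=q_0s^2,\quad a_1=q_1(s-r)_+^2.
\]
Both logarithms now involve the same set, and $\pi_0+\pi_1=1$ on it. Let
$\bar a=a_0+a_1$. By Gibbs' inequality and $\ln z\le z-1$, the integrand is at most
\[
\sum_ia_i\ln\frac{a_i}{\bar ap_i}\le\frac{(a_0p_1-a_1p_0)^2}{\bar a\,p_0p_1}.
\]
Here $a_0p_1-a_1p_0=(p_0p_1/c)\bigl(s^2-(1-r)(s-r)_+^2\bigr)$, and the last factor
lies in $[0,3rs]$. Also $\bar a\ge p_0s^2/c$. So the integrand is at most
$9p_1r^2/c$, which is at most $72D$ by \eqref{eq:KL}.
\end{proof}

The second lemma is an auxiliary decoupling estimate, of the kind proposed by
Gladkov and Zimin \cite{GZ} (see also \cite{Gladkov}). A crude form is enough for
us, and we include a proof to keep the argument self-contained.

\begin{lemma}\label{lem:cov}
Let $\emptyset\ne A\subseteq V$, $u,v\in V$ and $\nu=\Pr(u\sim v,\ u\nsim A)$. Let
$g$ and $h$ be $[0,1]$-valued functions of the subgraphs $C(u)$ and $C(v)$
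respectively, each vanishing when its component meets $A$. Then
$\Cov(g,h)\le3\nu^{1/6}$.
\end{lemma}

\begin{proof}
The claim is clear if $u=v$ or if one of them is in $A$, so assume otherwise. Put
$h'=h\one_{u\nsim v}$. Then $\Cov(g,h)\le\Cov(g,h')+\nu$. Let $\mathcal S$ be the
event that $\{u,v\}\nsim A$ and $u\nsim v$. Along the exploration from $u$,
consider the martingales
\[
G_j=\E[g\mid\F_j],\quad H_j=\E[h'\mid\F_j],\quad
I_j=\Pr(\{u,v\}\nsim A\mid\F_j),\quad z_j=\Pr(\mathcal S\mid\F_j).
\]
By convexity, $\Phi_j=z_j^2/I_j$ (with $0/0=0$) is a submartingale. We claim that
\begin{equation}\label{eq:qv}
z_j^2\,\E[(H_{j+1}-H_j)^2\mid\F_j]\le\E[\Phi_{j+1}-\Phi_j\mid\F_j].
\end{equation}
Assume $z_j>0$. Let $e=\{x,y\}$ be the next edge, with $x$ already joined to $u$,
and write $p=p(e)$. Superscripts $0$ and $1$ denote values given $\F_j$ with $e$
absent or present. Put $d=\Pr^0(y\sim v,\ v\nsim A\cup\{u\})$. Adding $e$ can
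change $h'$ only on this event, so $|H^0-H^1|\le d$. Also
\[
\frac{I^1}{I^0}=1-{\Pr}^0(y\sim A\mid\{u,v\}\nsim A),\qquad
\frac{z^1}{z^0}=1-{\Pr}^0(y\sim A\mid\mathcal S)-{\Pr}^0(y\sim v\mid\mathcal S).
\]
Apply Fact~\ref{fact:BHK} to the sets $A,\{u,v\}$ and the events $y\sim A$,
$u\nsim v$. Apply it again to the sets $\{v\},A\cup\{u\}$ and the events
$y\sim v$, $u\nsim A$. We get
\[
{\Pr}^0(y\sim A\mid\mathcal S)\ge{\Pr}^0(y\sim A\mid\{u,v\}\nsim A),\qquad
{\Pr}^0(y\sim v\mid\mathcal S)\ge{\Pr}^0(y\sim v\mid v\nsim A\cup\{u\})\ge d.
\]
Hence $z^0I^1-z^1I^0\ge dz^0I^0$. If $I^1=0$, then $d=0$ and \eqref{eq:qv} holds.
Otherwise the right side of \eqref{eq:qv} equals
\[
p(1-p)\frac{(z^0I^1-z^1I^0)^2}{I^0I^1I_j}\ge p(1-p)d^2z_j^2,
\]
because $I^0\ge I^1$ and $z^0\ge z_j$. The left side equals
$z_j^2p(1-p)(H^0-H^1)^2$, so \eqref{eq:qv} follows.

Sum \eqref{eq:qv} over $j$ and use $\Phi_j\le z_j$:
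\[
\E\sum_jz_j^2(H_{j+1}-H_j)^2\le z_0-\Phi_0\le I_0-z_0=\nu.
\]
By Harris' inequality,
$z_j\ge\Pr(u\nsim A\mid\F_j)\Pr(v\nsim A\cup\{u\}\mid\F_j)\ge G_jH_j$. For
$\alpha>0$, let $\tau$ be the first time that $G_jH_j\le\alpha$ or the exploration
ends. Then $\Var(H_\tau)\le\nu/\alpha^2$, so
$\Cov(G_\tau,H_\tau)\le\sqrt\nu/\alpha$. The conditional covariance
$\Cov(g,h'\mid\F_\tau)$ is zero if the exploration has ended, and is at most
$\min\{G_\tau,H_\tau\}\le\sqrt\alpha$ otherwise. Thus
$\Cov(g,h)\le\nu+\sqrt\nu/\alpha+\sqrt\alpha$. Take $\alpha=\nu^{1/3}$, or let
$\alpha\to0$ if $\nu=0$.
\end{proof}

\subsection{Hardness of approximation}

The following bounds also apply to randomized algorithms, under the randomized
forms of the hypotheses.

\begin{theorem}\label{thm:hardmcp}
\emph{(a)} Fix a rational $p\in(0,1)$ and $0<\eps<p-p^2$. It is NP-hard to find a
$k$-clustering with $\minp>p^2+\eps$, even if the graph has maximum degree $3$,
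all edges have probability $p$, and $p\le\pmin\le p+\eps$. Under ETH, this cannot
be done in time $2^{o(k)}n^{O(1)}$.

\emph{(b)} Fix $\eps\in(0,1)$. Unless $\mathrm{FPT}=\mathrm{W}[2]$, no algorithm
running in time $F(k)n^{O(1)}$ guarantees $\minp\ge\pmin^{2-\eps}$, or
$\minp\ge\eps\,\pmin$, on all instances.
\end{theorem}

\begin{proof}
(a) Dominating Set on graphs $H$ of maximum degree $3$ is NP-hard \cite{GJ}, and
has no $2^{o(|V(H)|)}$ algorithm under ETH \cite{FKW}. It is well known that
replacing an edge $uv$ by a path $u,a,b,c,v$ raises the domination number by
exactly one. In one direction, add $c$ to the dominating set if it contains $u$,
otherwise $a$ if it contains $v$, and otherwise $b$. In the other direction, a
dominating set meets $\{a,b,c\}$. Delete these nodes from it, and add $u$ if at
least two were deleted.

Choose $L\ge1$ with $3p^{L+1}\le\eps$. Given $(H,k_0)$ with $k_0<|V(H)|$, insert
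$3L$ nodes into each edge, give all edges probability $p$, and set
$k=k_0+L|E(H)|=O(|V(H)|)$. Two nodes are joined by at most one path of length at
most $L$. At most one node of degree $3$ lies within distance $L$ of a given node,
so at most three simple paths of length $L+1$ start there. Consequently, for
$x\ne y$, we have $\Pr(x\sim y)\in[p,p+\eps]$ if $x,y$ are adjacent, and
$\Pr(x\sim y)\le p^2+\eps$ otherwise. If $H$ has a dominating set of size $k_0$,
then $\pmin\in[p,p+\eps]$. Conversely, the centers of any clustering with
$\minp>p^2+\eps$ dominate the new graph, which is easy to check.

(b) This is the small-probability reduction of \cite{CFPPV,Han}. Take an $n$-node
instance of Dominating Set, which is W[2]-hard in $k$. Give all edges probability
$p=n^{-\lceil3/\eps\rceil}$. Distinct nonadjacent nodes are connected with
probability at most $\sum_{j\ge1}n^jp^{j+1}\le2np^2$. For large $n$ this is less
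than both $p^{2-\eps}$ and $\eps p$. So either guarantee finds a dominating set of
size $k$ whenever one exists.
\end{proof}

\begin{theorem}\label{thm:hardacp}
For every $\eps>0$, it is NP-hard to find a $k$-clustering with
$\avgp\ge(1-1/e+\eps)\pavg$. Under Gap-ETH, this cannot be done in time
$F(k)n^{O(1)}$.
\end{theorem}

\begin{proof}
Consider set systems on $\ell$ elements in which either some $k$ sets cover all
elements, or no $k$ sets cover more than $(1-1/e+\eps/2)\ell$ of them. Telling the
two cases apart is NP-hard \cite{Feige}, and is not fixed-parameter tractable in
$k$ under Gap-ETH \cite{CGKLL}. Let $N$ be the least integer exceeding $\ell$,
$8/\eps$ and the number of sets. Create a node for each set and $N^7$ copies of
each element. Join each set to all copies of its elements by edges of probability
$p=N^{-5}$. Put $B=N^7\ell p=N^2\ell$. If $k$ sets cover everything, then
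$n\pavg\ge B$.

Between a set and a copy, the simple paths of length at least $3$ have total
probability at most $\sum_{j\ge1}N^{9j}p^{2j+1}\le2p/N$. Between two copies, all
simple paths have total probability at most $\sum_{j\ge1}N^{9j-8}p^{2j}\le2p/N$.
In any clustering, the centers and the set nodes contribute at most $2N\le2B/N$ to
$n\cdot\avgp$. Hence, if the sets among the centers cover a fraction $\varphi$ of
the elements, then $n\cdot\avgp\le(\varphi+4/N)B$. In the first case the stated
guarantee forces $\varphi>1-1/e+\eps/2$, which tells the cases apart.
\end{proof}

\section{Clustering algorithms}\label{sec:algs}

Our MCP algorithm repeatedly finds a badly served node and guesses its cluster. It
then looks for a new center that serves all the nodes guessed for that cluster. We
first show that this can happen only a bounded number of times per cluster.

\subsection{Ladders}

The next definition is an additive form of those in \cite{Abbasi,BP}.

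\begin{definition}
An \emph{$\eps$-ladder} of length $\ell$ is a sequence of node pairs
$(u_1,v_1),\dots,(u_\ell,v_\ell)$ such that, for some $q$,
\[
\Pr(u_j\sim v_i)\ge q\quad\text{for all }j<i,\qquad
\Pr(u_i\sim v_i)\le q-\eps\quad\text{for all }i.
\]
\end{definition}

\begin{theorem}\label{thm:ladder}
For every $\eps\in(0,1)$ there is
$\lambda(\eps)\le\exp\exp\exp\exp(\mathrm{poly}(1/\eps))$ such that no uncertain
graph has an $\eps$-ladder of length $\lambda(\eps)$.
\end{theorem}

The theorem fails for general random partitions, even those that obey the triangle
inequality of \cite{CFPPV}. For example, independently for each $i$, put $u_i$ in
one of two blocks uniformly, and put $v_i$ in the same block with probability
$1/3$. All other pairs share a block with probability $1/2$, so there are
$\frac16$-ladders of every length.

The plan of the proof is as follows. We pass to a subsequence in which all pairs
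$u_i,u_j$ have about the same connection probability. We show that, essentially,
at most one component contains a sizeable fraction of these nodes, and that this
fraction is then close to a fixed number $\theta$. A typical $u_i$ lies in that
component with probability about $\theta$, and $v_i$ does so with probability at
least about $q/\theta$. Harris' inequality then connects them with probability at
least about $q$.

\begin{proof}
Define
\[
s=\frac{\eps^2}{12},\quad \eta=\frac{s^{216/s^3}}4,\quad
\sigma_0=\frac{s\eta}6,\quad \sigma_{j+1}=\sigma_j^{134},\quad
J=\Bigl\lceil\frac1{\sigma_0}\Bigr\rceil,\quad \xi=\sigma_J,\quad
N=\Bigl\lceil\frac2\xi\Bigr\rceil,
\]
and $\lambda(\eps)=(N+1)^{(N+1)N}$. Here $J$ is exponential in
$\mathrm{poly}(1/\eps)$ and $N$ is doubly exponential in $O(J)$, which gives the
stated size. Suppose that an $\eps$-ladder of length $\lambda(\eps)$ exists. Then
$\eps\le q\le1$ and the $u_i$ are distinct.

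\medskip\noindent\emph{Step 1: a homogeneous subsequence.}
Color each pair $\{i,j\}$ by $\lfloor2\Pr(u_i\sim u_j)/\xi\rfloor$. There are at
most $N+1$ colors, so Ramsey's theorem gives $N$ indices whose pairs have the same
color. Keep these and renumber them in order. Put $U=\{u_1,\dots,u_N\}$ and
$\mu(S)=|S\cap U|/N$. For some $\kappa\in[0,1]$, the quantity
\[
\Delta(P)=\frac1{N^2}\sum_{a,a'\in U}|P(a\sim a')-\kappa|,
\]
defined for any law $P$ on possible worlds, satisfies
$\Delta(\Pr)\le\xi/2+1/N\le\xi$. For $Y\subseteq U$, the function
$w=\one_Y-\mu(Y)$ sums to zero on $U$, and $|w|\le1$. Summing over the components
$C$ of the possible world, we obtain
\begin{equation}\label{eq:mixing}
\E_P\sum_C\bigl(\mu(C\cap Y)-\mu(C)\mu(Y)\bigr)^2
=\frac1{N^2}\sum_{a,a'\in U}w(a)w(a')\bigl(P(a\sim a')-\kappa\bigr)\le\Delta(P).
\end{equation}

\medskip\noindent\emph{Step 2: a set that detects large components.}
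Let $t,t'$ be uniform in $U$, independent of each other and of the possible world.
Probabilities include these choices unless $t$ is fixed. For some $j<J$ we have
$\Pr(\sigma_{j+1}\le\mu(C(t))<\sigma_j)\le1/J\le\sigma_0$. Put $\sigma=\sigma_j$
and $\beta=\sigma^{132}$. Let $A$ consist of $M=\lceil3/\beta\rceil$ independent
uniform samples from $U$. Averaging over $A$,
\begin{align*}
\E_A\Pr(t\sim t',\ t\nsim A)&\le\max_{x\in[0,1]}x(1-x)^M\le\beta/3,\\
\E_A\Pr(t\sim A,\ \mu(C(t))<\sigma)&\le\sigma_0+M\sigma_{j+1}
\le\sigma_0+4\sigma^2\le s\eta/3.
\end{align*}
By Markov's inequality we can fix $A$ so that
\begin{equation}\label{eq:A}
\Pr(t\sim t',\ t\nsim A)\le\beta,\qquad
\Pr(t\sim A,\ \mu(C(t))<\sigma)\le s\eta.
\end{equation}
For $u\in U$, let $g_u$ be any $[0,1]$-valued function of $C(u)$ that vanishes when
$u\sim A$. Lemma~\ref{lem:cov} and Jensen's inequality give
\begin{equation}\label{eq:var}
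\Var\Bigl(\frac1N\sum_{u\in U}g_u\Bigr)\le3\beta^{1/6}=3\sigma^{22}.
\end{equation}
In particular, let $X=\mu(\{u:u\sim A\})$ and $\theta=\E X=\Pr(t\sim A)$. The
choice $g_u=\one_{u\nsim A}$ shows that $\E|X-\theta|\le s$.

\medskip\noindent\emph{Step 3: a partial exploration preserves homogeneity.}
Explore from $t$, and include $t$ in $\F_0$. Put $I_j=\Pr(t\nsim A\mid\F_j)$. Let
$\tau$ be the first time that $I_j\le\eta$ or the exploration ends, and let
$P_\tau=\Pr(\cdot\mid\F_\tau)$. We claim that
\begin{equation}\label{eq:flat}
\E\,\Delta(P_\tau)\le5\sigma^5.
\end{equation}

Fix $a,a'\in U$ and, for the moment, a value $u$ of $t$. Let
$Z_j=\Pr(a\sim a'\mid\F_j)$, and let $\tau'$ be the first time that
$Z_j\le Z_0-\sigma^5$. Let $\mathcal B_u$ be the event $\tau'\le\tau$. On
$\mathcal B_u$, the edge revealed at step $\tau'$ is absent, because $Z_j$
decreased. Hence $I_{\tau'}\ge I_{\tau'-1}>\eta$. Put
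$g_u=\one_{\mathcal B_u}\one_{u\nsim A}$. Harris' inequality, applied given
$\F_{\tau'}$, yields
\[
\Cov(g_u,\one_{a\sim a'})
\le\E\bigl[\one_{\mathcal B_u}I_{\tau'}(Z_{\tau'}-Z_0)\bigr]
\le-\eta\sigma^5\Pr(\mathcal B_u).
\]
Average over $u\in U$. By \eqref{eq:var} and the Cauchy--Schwarz inequality, the
average of the left side is at least $-\sigma^{11}$. Thus
$\Pr(\mathcal B_t)\le\sigma^6/\eta\le\sigma^5$. Since $Z_j$ is a martingale,
\[
\E|Z_\tau-Z_0|=2\,\E(Z_0-Z_\tau)_+\le2\sigma^5+2\Pr(\mathcal B_t)\le4\sigma^5.
\]
Averaging over $a,a'$ and using $\xi\le\sigma^5$ proves \eqref{eq:flat}.

Call an outcome of $\F_\tau$ \emph{good} if
\[
\Delta(P_\tau)\le\eta s^2\sigma^2\qquad\text{and}\qquad
P_\tau(t\sim A,\ \mu(C(t))<\sigma)\le\eta.
\]
By \eqref{eq:A}, \eqref{eq:flat} and Markov's inequality, the outcome fails to be
good with probability at most $5\sigma^3/(\eta s^2)+s\le2s$.

\medskip\noindent\emph{Step 4: there is no second large component.}
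Let $b$ be the partner of $t$ in the ladder, so $b=v_i$ when $t=u_i$. We claim that
\begin{equation}\label{eq:unique}
\E\bigl[\one_{t\sim A}\one_{t\nsim b}\,\mu(C(b))\bigr]\le4s.
\end{equation}
It suffices to bound the conditional expectation by $2s$ for each good outcome. If
$I_\tau>\eta$, then the exploration has ended without meeting $A$, and the
conditional expectation is zero. If $P_\tau(t\nsim b)\le s$, it is at most $s$. So
assume $I_\tau\le\eta$ and $P_\tau(t\nsim b)>s$, and let
\[
Y=\{a\in U:P_\tau(a\sim b\mid t\nsim b)>s\}.
\]
Since $P_\tau$ is the law of an uncertain graph, Lemma~\ref{lem:avoid} gives
$P_\tau(t\nsim Y)\ge s^{216/s^3}=4\eta$.

Suppose that $\mu(Y)\ge s$. If $t\nsim Y$, then one of three events occurs:
$t\nsim A$; or $t\sim A$ and $\mu(C(t))<\sigma$; or some component $C$ with
$\mu(C)\ge\sigma$ misses $Y$. Each of the first two has $P_\tau$-probability at
most $\eta$. On the third, the sum over components in \eqref{eq:mixing} is at least
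$s^2\sigma^2$, so this event also has probability at most $\eta$. We get
$P_\tau(t\nsim Y)\le3\eta$, a contradiction. Hence $\mu(Y)<s$, and
\[
\E_{P_\tau}[\mu(C(b))\mid t\nsim b]
=\frac1N\sum_{a\in U}P_\tau(a\sim b\mid t\nsim b)\le s+\mu(Y)\le2s.
\]
This proves \eqref{eq:unique}.

\medskip\noindent\emph{Step 5: the contradiction.}
We estimate $Q=\E[\one_{t\sim A}\,\mu(C(b))]$ in two ways. If $t\sim A$ and
$t\sim b$, then $\mu(C(b))\le X$. By \eqref{eq:unique} and
$\Pr(t\sim b)\le q-\eps$,
\[
Q\le4s+\E[\one_{t\sim b}X]\le\theta(q-\eps)+5s.
\]
Next let $i\ge sN+1$, which excludes at most $2sN$ indices, and put
$Y=\{u_1,\dots,u_{i-1}\}$. The ladder property gives
$\E\,\mu(C(v_i)\cap Y)\ge q\mu(Y)$. By \eqref{eq:mixing},
\begin{equation}\label{eq:mass}
\E\,\mu(C(v_i))\ge q-\sqrt\xi/\mu(Y)\ge q-s.
\end{equation}
Applying Harris' inequality for each such $i$, we get
$Q\ge(\theta-2s)(q-s)\ge\theta q-3s$. The two bounds imply $\theta\eps\le8s$.

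On the other hand,
$\mu(C(v_N))\le X+\bigl(\sum_{C:\,C\cap A=\emptyset}\mu(C)^2\bigr)^{1/2}$. The last
sum has expectation $\Pr(t\sim t',\ t\nsim A)\le\beta$. So \eqref{eq:mass} gives
$\theta\ge q-s-\sqrt\beta\ge\eps-2s$. Hence $\theta\eps\ge\eps^2-2s=10s$, a
contradiction.
\end{proof}

\subsection{MCP clustering}

For the rest of this section fix $\delta\in(0,1)$ and assume a
\emph{$\delta$-oracle}. This is a family of unit vectors $\phi_v$, $v\in V$, with
nonnegative coordinates, such that $\tilde p(u,v)=\langle\phi_u,\phi_v\rangle$ is
within $\delta$ of $\Pr(u\sim v)$ for all $u,v$. A list of centers defines a
$k$-clustering as follows. Add arbitrary nodes until there are $k$ distinct
centers, put each center in its own cluster, and assign every other node $v$ to a
center $c$ maximizing $\tilde p(c,v)$.

Procedure \textsc{branch}$(q;W_1,\dots,W_k)$ takes a threshold and $k$ node sets.
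\begin{enumerate}
\item For each $i$, choose a node $c_i$ with $\tilde p(c_i,w)\ge q$ for all
$w\in W_i$. Fail if some $c_i$ does not exist.
\item If $\max_i\tilde p(c_i,w)\ge q-3\delta$ for all $w\in V$, return
$c_1,\dots,c_k$.
\item Otherwise pick a node $w$ that violates this condition. For each $i$, recurse
with $W_i$ replaced by $W_i\cup\{w\}$. Return the first solution found, and fail if
there is none.
\end{enumerate}
Algorithm \textsc{mcp-scheme} calls \textsc{branch}$(q;\emptyset,\dots,\emptyset)$
for the multiples $q\in[0,1]$ of $\delta$ in decreasing order, and returns the
first solution.

\begin{lemma}\label{lem:mcp}
The recursion of \textsc{branch} has depth at most $k\lambda(\delta)$, and
\textsc{mcp-scheme} returns a $k$-clustering with $\minp\ge\pmin-6\delta$.
\end{lemma}

\begin{proof}
Fix a path in the recursion tree and an index $i$. Let $u_1,u_2,\dots$ be the nodes
added to $W_i$ along the path, and let $v_l$ be the value of $c_i$ in the call that
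added $u_l$. By step~1, $\Pr(u_j\sim v_l)\ge q-\delta$ for $j<l$. By step~3,
$\Pr(u_l\sim v_l)\le q-2\delta$. These pairs form a $\delta$-ladder, so
Theorem~\ref{thm:ladder} bounds the depth.

Let $q\le\pmin-\delta$, and follow the path that adds each $w$ to the set indexed
by its cluster in a fixed optimal clustering. Step~1 never fails on this path,
because the optimal centers are valid choices. The path is finite, so the search
succeeds. It also succeeds for $q=0$. Hence the algorithm stops with
$q\ge\pmin-2\delta$, and every node is connected to its center with probability at
least $q-4\delta$.
\end{proof}

\subsection{ACP clustering}

For the average, a few badly served nodes do no harm, and Theorem~\ref{thm:ladder}
is not needed. We combine random guessing, as in \cite{Abbasi}, with the classical
perceptron argument.

A \emph{trial} starts with vectors $x_1=\dots=x_k=0$ and makes
$L=\lceil k/\delta^2\rceil$ steps. Each step picks a node $w$, an index $i$ and a
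sign uniformly at random, and replaces $x_i$ by $x_i\pm\delta\phi_w$. Initially and
after each step, the trial records a list of centers as follows. It partitions $V$
into $V_1,\dots,V_k$ by sending each $v$ to an index maximizing
$\langle x_i,\phi_v\rangle$. It then lets $c_i\in V$ maximize
$\sum_{v\in V_i}\tilde p(c_i,v)$. The \emph{score} of the list is
$\frac1n\sum_v\max_i\tilde p(c_i,v)$.

\begin{lemma}\label{lem:acp}
With probability at least $(\delta/2k)^L$, a trial records a list of score at least
$\pavg-5\delta$. Any such list gives a $k$-clustering with $\avgp\ge\pavg-6\delta$.
\end{lemma}

\begin{proof}
Let $o_1,\dots,o_k$ be optimal centers, and put
$\mathrm{err}(v)=\max_i|\langle x_i-\phi_{o_i},\phi_v\rangle|$. Suppose that more
than $\delta n$ nodes have $\mathrm{err}(v)>\delta$. With probability at least
$\delta/2k$, the next step picks such a node, an index attaining the maximum, and
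the sign opposite to that inner product. This decreases $\|x_i-\phi_{o_i}\|^2$ by
more than $2\delta^2-\delta^2=\delta^2$. Initially
$\sum_i\|x_i-\phi_{o_i}\|^2=k$, so a trial cannot begin with $L$ steps of this
kind.

Thus, with the stated probability, the trial makes only such steps until at most
$\delta n$ nodes have $\mathrm{err}(v)>\delta$. At that point
$\|x_i-\phi_{o_i}\|\le1$ for all $i$, so the average of $\mathrm{err}$ is at most
$2\delta$. For $v\in V_i$ we have
$\tilde p(o_i,v)\ge\max_j\tilde p(o_j,v)-2\,\mathrm{err}(v)$. By the choice of the
$c_i$, the score is at least
\[
\frac1n\sum_i\sum_{v\in V_i}\tilde p(o_i,v)
\ge\frac1n\sum_v\max_j\tilde p(o_j,v)-4\delta\ge\pavg-5\delta.
\]
Passing from $\tilde p$ to the true probabilities loses at most $\delta$ more.
\end{proof}

\section{Implementing the oracle}\label{sec:oracle}

We use Monte Carlo sampling, as in \cite{CFPPV}. Given $\eps\in(0,1)$, put
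$\delta=\eps/6$ and draw $r=\lceil\delta^{-2}\ln(2n^3/\eps)\rceil$ independent
possible worlds. Their components are found in time $O(r(n+m))$. Introduce one
coordinate for each component of each sample. Let $\phi_v$ equal $r^{-1/2}$ on the
components containing $v$, and $0$ elsewhere. Then $\tilde p(u,v)$ is the fraction
of samples in which $u\sim v$. By Hoeffding's inequality and a union bound, this is
a $\delta$-oracle with probability at least $1-\eps/(2n)$.

For any $S\subseteq V$, the $n$ sums $\sum_{v\in S}\tilde p(c,v)$, $c\in V$, can be
computed together in time $O(nr)$ by counting the nodes of $S$ in each component.
We can now prove the main result.

\begin{theorem}\label{thm:main}
There are randomized algorithms that, given any uncertain graph, $k$ and
$\eps\in(0,1)$, do the following with probability at least $1-\eps/n$.
\begin{enumerate}
\item[\emph{(a)}] Return a $k$-clustering with $\minp\ge\pmin-\eps$ in time
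$(2k)^{O(k\lambda(\eps/6))}(n+m)\log n$.
\item[\emph{(b)}] Return a $k$-clustering with $\avgp\ge\pavg-\eps$ in time
$(2k/\eps)^{O(k/\eps^2)}(n+m)\log^2n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that the samples form a $\delta$-oracle.

(a) By Lemma~\ref{lem:mcp}, \textsc{mcp-scheme} has the required quality. It makes
at most $(2k)^{k\lambda(\delta)+1}$ calls for each of $O(1/\delta)$ thresholds. A
call computes $\tilde p(v,\cdot)$ for $O(k\lambda(\delta))$ nodes $v$, in time
$O(nr)$ each. Factors polynomial in $1/\delta$ are absorbed because
$\lambda(\delta)\ge1/\delta$.

(b) Run $\lceil(2k/\delta)^L\ln(2n/\eps)\rceil$ independent trials and keep the
recorded list of highest score. By Lemma~\ref{lem:acp}, it has the required quality
except with probability $\eps/(2n)$. A trial maintains the numbers
$\langle x_i,\phi_v\rangle$, and each step, with its list and score, takes time
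$O(knr)$.
\end{proof}

\begin{corollary}\label{cor:mult}
For either problem, let $\mathrm{OPT}>0$ be the optimum, which need not be known.
With probability at least $1-1/n$, a $k$-clustering of value at least
$(1-\eps)\mathrm{OPT}$ can be found in time $(2k)^{ck}(n+m)\log^2n$, where $c$
depends only on $\eps\cdot\mathrm{OPT}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with errors $\alpha=1/2,1/4,\dots$ Stop when the value
of the returned clustering, computed from $\tilde p$, is at least $2\alpha/\eps$.
All runs succeed with probability at least $1-1/n$. At the stopping point,
$\mathrm{OPT}\ge2\alpha/\eps-\alpha\ge\alpha/\eps$, so the error is at most
$\eps\,\mathrm{OPT}$. The computed value is always at least $\mathrm{OPT}-2\alpha$,
so we stop no later than the first $\alpha\le\eps\,\mathrm{OPT}/4$.
\end{proof}

\section{Conclusions}\label{sec:concl}

In polynomial time, $\pmin^2$ and $(1-1/e)\pavg$ are the approximation thresholds
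of MCP and ACP. For fixed $k$ and $\eps$, both problems can be solved to within
$\eps$ in near-linear time.

Two quantitative questions remain open. The first is whether the factor
$(2k)^{O_\eps(k)}$ can be lowered to $2^{O_\eps(k)}$, which would match
Theorem~\ref{thm:hardmcp}. The second is whether $\lambda(\eps)$ can be taken
polynomial in $1/\eps$. Algorithm \textsc{mcp-scheme} never uses the value of
$\lambda$, so any better bound applies to it unchanged. Finally, no such scheme for
MCP should be expected under the path-length limits also studied in \cite{CFPPV}:
with paths of length one and edges of probability one, that problem is Dominating
Set.

\begin{thebibliography}{99}\small
\bibitem{Abbasi} F.~Abbasi, S.~Banerjee, J.~Byrka, P.~Chalermsook, A.~Gadekar,
K.~Khodamoradi, D.~Marx, R.~Sharma, J.~Spoerhase. Parameterized approximation
schemes for clustering with general norm objectives. FOCS 2023. arXiv:2304.03146.
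\bibitem{BHI} M.~B\u{a}doiu, S.~Har-Peled, P.~Indyk. Approximate clustering via
core-sets. STOC 2002.
\bibitem{BHK} J.~van den Berg, O.~H\"aggstr\"om, J.~Kahn. Some conditional
correlation inequalities for percolation and related processes. \emph{Random
Structures \& Algorithms} 29:417--435, 2006.
\bibitem{BK} J.~van den Berg, J.~Kahn. A correlation inequality for connection
events in percolation. \emph{Ann.\ Probab.} 29:123--126, 2001.
\bibitem{BR} A.~Blanc-Renaudie. Notes on Kozma and Nitzan's proof of
$\theta(p_c)=0$. arXiv:2610.10502.
\bibitem{BP} R.~Bourneuf, M.~Pilipczuk. Bounding $\eps$-scatter dimension via
metric sparsity. arXiv:2410.10191.
\bibitem{CFPPV} M.~Ceccarello, C.~Fantozzi, A.~Pietracaprina, G.~Pucci, F.~Vandin.
Clustering uncertain graphs. \emph{PVLDB} 11(4):472--484, 2017. arXiv:1612.06675.
\bibitem{CGKLL} V.~Cohen-Addad, A.~Gupta, A.~Kumar, E.~Lee, J.~Li. Tight FPT
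approximations for $k$-median and $k$-means. ICALP 2019.
\bibitem{DM} V.~Dewan, S.~Muirhead. Upper bounds on the one-arm exponent for
dependent percolation models. \emph{Probab.\ Theory Related Fields} 185, 2023.
\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover.
\emph{J.~ACM} 45:634--652, 1998.
\bibitem{FKW} F.~V.~Fomin, D.~Kratsch, G.~J.~Woeginger. Exact (exponential)
algorithms for the dominating set problem. WG 2004.
\bibitem{GJ} M.~R.~Garey, D.~S.~Johnson. \emph{Computers and Intractability}.
Freeman, 1979.
\bibitem{Gladkov} N.~Gladkov. Percolation inequalities and decision trees.
arXiv:2408.08457.
\bibitem{GZ} N.~Gladkov, A.~Zimin. Bond percolation does not simulate site
percolation. arXiv:2404.08873.
\bibitem{Gouere} J.-B.~Gou\'er\'e. On the proof of the Kozma--Nitzan conjecture.
arXiv:2610.30063.
\bibitem{Han} K.~Han. Approximation algorithms for probabilistic graphs.
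arXiv:1807.01191.
\bibitem{HanEtAl} K.~Han, F.~Gui, X.~Xiao, J.~Tang, Y.~He, Z.~Cao, H.~Huang.
Efficient and effective algorithms for clustering uncertain graphs. \emph{PVLDB}
12(6):667--680, 2019.
\bibitem{Harris} T.~E.~Harris. A lower bound for the critical probability in a
certain percolation process. \emph{Proc.\ Cambridge Philos.\ Soc.} 56:13--20, 1960.
\bibitem{KN} G.~Kozma, S.~Nitzan. A reduction of the $\theta(p_c)=0$ problem to a
conjectured inequality. arXiv:2401.12397.
\bibitem{Lovasz} L.~Lov\'asz. Submodular functions and convexity. In
\emph{Mathematical Programming: The State of the Art}, 235--257. Springer, 1983.
\end{thebibliography}

\end{document}
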